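\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\def \P {\mathbb{P}}
\def \eps {\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of constructive norm regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ symmetric entries of unit variance. Rebrova proved that zeroing out a fixed small fraction of the rows and columns, those with the largest $L_2$-norms, leaves a matrix of operator norm $O(\sqrt{n\ln\ln n})$ with high probability. We prove this theorem by one induction on the length of a walk, using no earlier result about random matrices or random graphs.

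The argument gives the optimal order $O(\sqrt n)$. A short additional step replaces symmetry by the assumption of zero mean, which confirms a conjecture of Rebrova.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which part of a heavy-tailed random matrix is responsible for its large operator norm? Let $A$ be an $n\times n$ matrix with i.i.d.\ entries of mean zero and variance one. If the entries have a finite fourth moment, then $\|A\|=(2+o(1))\sqrt n$ with high probability \cite{YBK}. With only two moments the norm can be much larger; see \cite{Silv}. One obstruction is easy to see: $\|A\|$ is at least the $L_2$-norm of each row and each column. Seginer \cite{Seg} showed that, in expectation and up to a constant factor, this is the only obstruction. His theorem does not say what happens once the offending rows and columns are deleted, because the remaining entries are then dependent.

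For sparse Bernoulli matrices, such deletions were analyzed by Feige and Ofek \cite{FO} and by Le, Levina and Vershynin \cite{LLV}. For general entries, Rebrova and Vershynin \cite{RV} showed that zeroing out some $\eps n\times\eps n$ submatrix brings the norm down to $O_\eps(\sqrt n)$. Jain, Sah and Sawhney \cite{JSS} later obtained the optimal bound $O(\sqrt{n/\eps})$ and found the submatrix in polynomial time. Both works choose the entries to be removed with the help of Grothendieck--Pietsch factorization.

\bigskip

Rebrova \cite[Theorem~1.1]{Reb} analyzed a more direct rule: zero out the $\eps n$ rows and the $\eps n$ columns with the largest $L_2$-norms. For i.i.d.\ symmetric entries of unit variance, $\eps\in(0,1/6]$, $r\ge1$ and large $n$, she proved that the resulting matrix satisfies
\begin{equation}\label{eq:reb}
\|\tilde A\|\le Cr\sqrt{\frac{\ln\eps^{-1}}{\eps}\,n\ln\ln n}
\quad\text{with probability at least } 1-n^{0.1-r}.
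\end{equation}
Her proof, the only one we know of, splits the entries into dyadic levels. It combines a net argument with the discrepancy estimates of \cite{FO}, the decomposition theorem of \cite{LLV}, the norm bound of Bandeira and van Handel \cite{BvH}, and the main theorem of \cite{RV}. We prove the following stronger statement without any of these tools.

\begin{theorem}[Constructive regularization]\label{main}
Let $n\ge2$, and let $A$ be an $n\times n$ random matrix with independent, symmetrically distributed entries such that $\E A_{ij}^2\le1$. Let $\eps\in(0,1)$ and $r\ge1$. Form $\tilde A$ by zeroing out the $\lfloor\eps n\rfloor$ rows and the $\lfloor\eps n\rfloor$ columns of $A$ with the largest $L_2$-norms, breaking ties arbitrarily. Then, with probability at least $1-\max(n^{-r},e^{-\eps n})$,
$$
\|\tilde A\|\le 230\,r\sqrt{n/\eps}.
$$
\end{theorem}

\begin{remark}\label{rem:range}
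Theorem~\ref{main} implies \eqref{eq:reb} whenever $\eps n\ge r\ln n$. Indeed, the failure probability is then at most $n^{-r}$, and $\eps\le1/6$ forces $n\ge17$, so both $\ln\eps^{-1}$ and $\ln\ln n$ exceed $1$. This range contains all cases covered in \cite{Reb}. The requirement that $n$ be large appears there in the proof, whose last step needs $7e^{-\eps n/12}\le n^{0.1-r}$. Some requirement of this kind is necessary; see Section~\ref{sec:discussion}.
\end{remark}

Given $K>0$, call a row or column of $A$ \emph{light} if its $L_2$-norm is at most $K$, and \emph{heavy} otherwise. Write $A_K$ for the matrix $A$ with all heavy rows and columns zeroed out. Theorem~\ref{main} follows from a moment bound for $\|A_K\|$. The same bound also handles entries that are not symmetric.

\begin{corollary}[Constructive regularization, mean zero version]\label{cor}
Let $n\ge2$, and let $A$ be an $n\times n$ random matrix with i.i.d.\ entries such that $\E A_{ij}=0$ and $\E A_{ij}^2\le1$. Then the conclusion of Theorem~\ref{main} holds with $930$ in place of $230$. Moreover, for $r\ge1$ and $K\ge2\sqrt{rn}$,
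\begin{equation}\label{eq:threshold}
\P\{\|A_K\|>155\sqrt r\,K\}\le n^{-2r}.
\end{equation}
\end{corollary}

Conjecture~6.1 of \cite{Reb} asks for the bound $O(\sqrt n)$, for mean zero entries, after zeroing out the rows and columns whose norm is at least $C_0$ times its expectation. For the $L_2$-norm this expectation is at most $\sqrt n$. So the conjecture follows from \eqref{eq:threshold} with $r=1$ and $K=\max(C_0,2)\sqrt n$.

\bigskip

The proof uses the trace method. For symmetric entries, zeroing out rows and columns according to their norms preserves the randomness of the signs, so only walks that use each edge an even number of times contribute. We give each walk a weight, chosen so that extending all walks by one step at most triples the expected total weight. The dependence created by the deletion is harmless, since enlarging an entry can only make a row or column heavier.

The ingredients have clear precedents. Pairing the traversals of an edge and classifying the steps of a walk go back to Wigner, and were developed by F\"uredi and Koml\'os \cite{FK} and by Yin, Bai and Krishnaiah \cite{YBK}. Seginer \cite{Seg} bounded sums over walks by row and column norms. Grading walks by their number of independent cycles is standard for sparse matrices \cite{Bor,BBK}. The closest work in method is that of Kothari, Potechin and Xu \cite{KPX}, who bound traces one step at a time for sparse random graphs with the high-degree vertices removed. What we add is the particular weight in Section~\ref{sec:moment}, which treats entries of all sizes together, and the averaging argument in Section~\ref{sec:cor}.

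\subsection{Notations and structure of the paper}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Euclidean norm, and $row_i(A)$, $col_j(A)$ for the rows and columns of $A$. Recall that zeroing out rows or columns cannot increase the operator norm.

Section~\ref{sec:aux} contains two elementary lemmas. The moment bound is proved in Section~\ref{sec:moment}, and Theorem~\ref{main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:cor} is needed only for Corollary~\ref{cor}. Section~\ref{sec:discussion} comments on the range and sharpness of the results.

\section{Auxiliary results}\label{sec:aux}

\subsection{Edges of odd multiplicity}

Let $\gamma=(x_0,\dots,x_t)$ be a walk of length $t$ in a simple graph. Let $m_e(\gamma)$ be the number of times it traverses the edge $e$, in either direction. The vertices and edges used by $\gamma$ form a connected graph $G(\gamma)$. Its \emph{cycle rank}
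$$
g(\gamma):=\#\{\text{edges of }G(\gamma)\}-\#\{\text{vertices of }G(\gamma)\}+1
$$
is the number of its edges outside any spanning tree.

\begin{lemma}\label{lem:odd}
At most $2g(\gamma)+1$ edges at the last vertex $x_t$ have odd multiplicity $m_e(\gamma)$.
\end{lemma}

\begin{proof}
In the graph formed by the edges of odd multiplicity, every vertex other than $x_0$ and $x_t$ has even degree. Delete the edges of cycles from this graph, one cycle at a time, until no cycle is left. The parities of the degrees do not change, so we are left with a forest whose leaves lie in $\{x_0,x_t\}$. Such a forest has no edges or is a path from $x_0$ to $x_t$, so it has at most one edge at $x_t$.

The deleted cycles are edge-disjoint, and each contains an edge outside a fixed spanning tree of $G(\gamma)$. So there are at most $g(\gamma)$ of them, and each has at most two edges at $x_t$.
\end{proof}

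\subsection{Chebyshev's association inequality}

\begin{lemma}\label{lem:cheb}
If $X\ge0$ is an integrable random variable and $f$ is a bounded non-increasing function on $[0,\infty)$, then $\E[Xf(X)]\le\E X\cdot\E f(X)$.
\end{lemma}

\begin{proof}
Take expectations in $(X-\E X)(f(X)-f(\E X))\le0$.
\end{proof}

\section{From walks to the operator norm}\label{sec:moment}

\begin{proposition}\label{prop}
Let $n\ge2$, and let $A$ be an $n\times n$ random matrix with independent, symmetrically distributed entries such that $\E A_{ij}^2\le1$. Let $r\ge1$, $K\ge2\sqrt{rn}$ and $k=\lceil r\ln n\rceil$. Then
$$
\big(\E\|A_K\|^{2k}\big)^{1/2k}\le14\sqrt r\,K.
$$
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}}

Since $r\ln n\ge1/2$, we have $k\le2r\ln n$. This has two consequences. First, as $\ln n\le\sqrt n$,
\begin{equation}\label{eq:k1}
k\sqrt n\le 2rn\le K^2.
\end{equation}
Second, as $2g+1\le8r(1+g/(4r))\le8r\,e^{g/(4r)}$ for every $g\ge0$,
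\begin{equation}\label{eq:k2}
(2g+1)^k\le(8r)^k\,n^{g/2}.
\end{equation}

\bigskip
\textbf{Step 1. Trace expansion.}
Consider the complete bipartite graph whose vertices are the $n$ rows and the $n$ columns. The edge $e$ joining row $i$ to column $j$ carries the entry $a_e:=A_{ij}$. Thus a vertex $x$ is light if $\sum_{e\ni x}a_e^2\le K^2$. All walks below are walks in this graph that start at a row. Put $\chi(\gamma)=1$ if all vertices of $\gamma$ are light, and $\chi(\gamma)=0$ otherwise. Then
$$
\|A_K\|^{2k}\le\tr\big[(A_KA_K^T)^k\big]=\sum_\gamma\chi(\gamma)\prod_e a_e^{m_e(\gamma)},
$$
where the sum is over closed walks of length $2k$. Each term is at most $K^{2k}$ in absolute value. Changing the sign of one entry changes neither $\chi(\gamma)$ nor the law of $A$, so a term has mean zero if some $m_e(\gamma)$ is odd. Hence
\begin{equation}\label{eq:trace}
\E\|A_K\|^{2k}\le\sum_{\gamma\in\Gamma}\E\Big[\chi(\gamma)\prod_e a_e^{m_e(\gamma)}\Big],
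\end{equation}
where $\Gamma$ is the set of closed walks of length $2k$ with all multiplicities even.

\bigskip
\textbf{Step 2. Weights.}
Let $\gamma$ be any walk, closed or not, that ends at $x$. We assign a type and a factor to each possible next step, along an edge $e=\{x,y\}$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Type & Condition & Factor\\
\hline
\emph{paired} & $m_e(\gamma)$ is odd & $1/(2g(\gamma)+1)$\\
\emph{cyclic} & $m_e(\gamma)=0$ and $\gamma$ has visited $y$ & $\sqrt n\,a_e^2/K^2$\\
\emph{free} & all other cases & $a_e^2/K^2$\\
\hline
\end{tabular}
\end{center}
The type of a step does not depend on $A$. A cyclic step increases the cycle rank by one, and the other steps leave it unchanged. Define the \emph{weight} $w(\gamma)$ to be $\chi(\gamma)$ times the product of the factors of all steps of $\gamma$. It is a bounded non-negative random variable. Put
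$$
Z_t:=\sum_{\gamma\text{ of length }t}\E w(\gamma),\qquad\text{so that}\quad Z_0\le n.
$$

\bigskip
\textbf{Step 3. Adding one step.}
We claim that
\begin{equation}\label{eq:triple}
Z_{t+1}\le3Z_t\qquad\text{for }0\le t<2k.
\end{equation}
Fix a walk $\gamma$ of length $t$ ending at $x$. The weight of a one-step extension of $\gamma$ is at most $w(\gamma)$ times the factor of the new step. It suffices to show that the extensions of each type have total expected weight at most $\E w(\gamma)$.

\emph{Paired steps.} By Lemma~\ref{lem:odd} there are at most $2g(\gamma)+1$ of them, so their factors sum to at most $1$.

\emph{Free steps.} If $w(\gamma)\ne0$, then $x$ is light, so their factors sum to at most $\sum_{e\ni x}a_e^2/K^2\le1$.

\emph{Cyclic steps.} There are at most $k$ of them, because $\gamma$ visits at most $k$ rows and at most $k$ columns. Consider one, along an edge $e$. Since $\gamma$ has not traversed $e$, the entry $a_e$ enters $w(\gamma)$ only through $\chi(\gamma)$. So, with the other entries fixed, $w(\gamma)$ is a non-increasing function of $a_e^2$. Lemma~\ref{lem:cheb}, applied conditionally on the other entries, gives
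$$
\E[a_e^2\,w(\gamma)]\le\E a_e^2\cdot\E w(\gamma)\le\E w(\gamma).
$$
The cyclic steps therefore contribute at most $k\sqrt n\,K^{-2}\E w(\gamma)$, which is at most $\E w(\gamma)$ by \eqref{eq:k1}. This proves \eqref{eq:triple}.

\bigskip
\textbf{Step 4. Conclusion.}
Let $\gamma\in\Gamma$ and $g=g(\gamma)$. The paired steps of $\gamma$ are the second, fourth, \dots\ traversals of its edges. So there are exactly $k$ paired steps, and each has factor at least $1/(2g+1)$, since the cycle rank never decreases along a walk. The other $k$ steps traverse each edge $e$ exactly $m_e(\gamma)/2$ times, and exactly $g$ of them are cyclic. Using \eqref{eq:k2}, we get
$$
w(\gamma)\ge\frac{n^{g/2}}{(2g+1)^kK^{2k}}\,\chi(\gamma)\prod_e a_e^{m_e(\gamma)}
\ge\frac{\chi(\gamma)\prod_e a_e^{m_e(\gamma)}}{(8rK^2)^k}.
$$
Now \eqref{eq:trace} and \eqref{eq:triple} give
$$
\E\|A_K\|^{2k}\le(8rK^2)^kZ_{2k}\le n\,(72rK^2)^k.
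$$
Since $n\le e^k$ and $72e<14^2$, the proposition follows. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Take $K=6\sqrt{rn/\eps}$. By Proposition~\ref{prop} and Markov's inequality,
\begin{equation}\label{eq:markov}
\P\{\|A_K\|>14e\sqrt r\,K\}\le e^{-2k}\le n^{-2r}\le\tfrac12n^{-r}.
\end{equation}
Again by Markov's inequality, each row is heavy with probability at most $n/K^2\le\eps/36$. The rows are independent. So, with $m=\lfloor\eps n\rfloor+1>\eps n$, the probability that at least $m$ rows are heavy is at most
$$
\binom nm\Big(\frac\eps{36}\Big)^m\le\Big(\frac{e\eps n}{36m}\Big)^m\le(4e)^{-m}\le\tfrac14e^{-\eps n}.
$$
The same bound holds for the columns.

These three events have total probability at most $\max(n^{-r},e^{-\eps n})$. If none of them occurs, then all heavy rows and columns are among those zeroed out in $\tilde A$, and
$$
\|\tilde A\|\le\|A_K\|\le14e\sqrt r\,K\le230\,r\sqrt{n/\eps}.
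$$
This proves Theorem~\ref{main}. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

We subtract an independent copy $A'$ of $A$, damp the rows and columns of the difference according to their norms in $A'$, and average over $A'$. Comparison with a well-behaved independent copy was used for the $\infty\to2$ norm in \cite{RV,JSS}, and damping by weights appears in \cite{RT,RV}. Here the damping is a Lipschitz function of the squared norm, which keeps the bias small.

\begin{lemma}\label{lem:sym}
Let $A$ be as in Corollary~\ref{cor}, let $A'$ be an independent copy of $A$, and put $B=(A-A')/2$. If $K\ge2\sqrt n$, then
$$
\|A_K\|\le4\E'\|B_K\|+K,
$$
where $\E'$ is the expectation over $A'$ alone.
\end{lemma}

\begin{proof}
Write $A_K=PAQ$, where $P$ and $Q$ are the coordinate projections onto the light rows and the light columns of $A$. Let $D$ and $F$ be the diagonal matrices with entries
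$$
d_i=\big(1-\|row_i(A')\|_2^2/K^2\big)_+,\qquad
f_j=\big(1-\|col_j(A')\|_2^2/K^2\big)_+,
$$
where $s_+=\max(s,0)$. If $(PD)_{ii}\ne0$, then row $i$ is light in both $A$ and $A'$, hence in $B$. The same holds for columns. Thus $PDBFQ=PDB_KFQ$, and this matrix has norm at most $\|B_K\|$.

The entries of $A'$ are i.i.d., so $\theta:=\E[d_if_j]$ and $\mu:=\E[A'_{ij}d_if_j]$ do not depend on $i$ and $j$. If $J$ is the all-ones matrix, then
$$
2\E'[PDBFQ]=\theta A_K-\mu PJQ.
$$
Taking norms gives
\begin{equation}\label{eq:sym}
\theta\|A_K\|\le2\E'\|B_K\|+n|\mu|.
\end{equation}

Since $d_1f_1\ge d_1+f_1-1$ and $\E d_1,\E f_1\ge1-n/K^2$, we have $\theta\ge1-2n/K^2\ge1/2$.

To bound $\mu$, let $\psi$ be the value of $d_1f_1$ when $A'_{11}$ is replaced by zero. It is independent of $A'_{11}$, so $\E[A'_{11}\psi]=0$. The replacement changes each of $d_1,f_1\in[0,1]$ by at most $\min(1,|A'_{11}|^2/K^2)\le|A'_{11}|/K$. Therefore
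$$
|\mu|=\big|\E[A'_{11}(d_1f_1-\psi)]\big|\le2\E|A'_{11}|^2/K\le2/K,
$$
and $n|\mu|\le K/2$. Substituting both estimates into \eqref{eq:sym} proves the lemma.
\end{proof}

Now let $K\ge2\sqrt{rn}$ and $k=\lceil r\ln n\rceil$. The matrix $B$ satisfies the assumptions of Proposition~\ref{prop}. By Lemma~\ref{lem:sym} and the inequalities of Minkowski and Jensen,
$$
\big(\E\|A_K\|^{2k}\big)^{1/2k}\le4\big(\E\|B_K\|^{2k}\big)^{1/2k}+K\le57\sqrt r\,K.
$$
Since $57e<155$, Markov's inequality gives \eqref{eq:threshold}. The count of heavy rows and columns in Section~\ref{sec:main} did not use symmetry. Repeating that section with \eqref{eq:threshold} in place of \eqref{eq:markov} gives the constant $6\cdot155=930$. Corollary~\ref{cor} is proved. \qed

\section{Discussion}\label{sec:discussion}

\subsection*{The requirement that $n$ be large}
The bound \eqref{eq:reb} cannot hold for all triples $(n,\eps,r)$. Take $r=1$ and $\eps=1/(2n)$, so that nothing is zeroed out. Let $T$ be twice the norm bound in \eqref{eq:reb}, so that $T^2$ has order $n^2\ln n\ln\ln n$. Let each entry equal $T$ or $-T$ with probability $1/(2T^2)$ each, and zero otherwise. Then \eqref{eq:reb} is violated as soon as one entry is non-zero. This has probability of order $1/(\ln n\ln\ln n)$, which exceeds $n^{-0.9}$ for large $n$.

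\subsection*{Dependence on $n$ and $\eps$}
The order $\sqrt{n/\eps}$ is optimal, as a variant of the example in \cite[Remark~1.2]{RV} shows. Let each entry equal $\pm\sqrt{n/(4\eps)}$ with probability $2\eps/n$ for each sign, and zero otherwise. For small fixed $\eps$ and large $n$, the matrix typically has more than $2\eps n$ non-zero entries lying in distinct rows and distinct columns. One of them survives any deletion of $\eps n$ rows and $\eps n$ columns.

\subsection*{Regularization by a submatrix}
Our results concern the deletion of whole rows and columns. We have not treated the version in which only an $\eps n\times\eps n$ submatrix may be changed \cite[Corollary~1.3]{Reb}; an optimal algorithm for that problem is given in \cite{JSS}.

\end{document}
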